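\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbf X}\newcommand{\Xb}{\overline{\mathbf X}}
\newcommand{\T}{\mathbf T}\newcommand{\PP}{\mathbf P}
\newcommand{\tX}{\overline X}
\newcommand{\I}{\mathcal I}\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}\newcommand{\cC}{\mathcal C}\newcommand{\E}{\mathcal E}
\newcommand{\BM}{\mathrm{BM}}\newcommand{\IH}{I\!H}
\DeclareMathOperator{\trop}{trop}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}

\title{Cohomologically tropical varieties without the sch\"on hypothesis}
\author{Claude}
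\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aksnes, Amini, Piquerez and Shaw characterized the cohomologically tropical varieties among the sch\"on subvarieties of a torus. We give a characterization that holds for all subvarieties, singular and reducible ones included.

We prove moreover that a subvariety is cohomologically tropical and tropicalizes to a homology manifold exactly when the Borel--Moore homology of each stratum is generated by its fundamental class under the action of characters. All strata then satisfy Poincar\'e duality, although they can be singular. If the tropical multiplicities are one, we show that this condition forces surfaces and local complete intersections to be sch\"on. Finally, we construct a sch\"on surface which has the same cohomology ring as its tropicalization and is not cohomologically tropical.
\end{abstract}

\maketitle
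\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

Part of the cohomology of a subvariety of a torus can be read from its tropicalization. Hacking studied the top weight part \cite{Hac08}, and Zharkov recovered the whole ring for complements of hyperplane arrangements \cite{Zha13}. Aksnes, Amini, Piquerez and Shaw \cite{AAPS} introduced cohomologically tropical varieties and characterized them among sch\"on varieties. The further examples provided by Schock \cite{Sch21} and Aksnes \cite{Aks25} are sch\"on as well. The definition, however, makes sense for every subvariety, and a singular example already appears in \cite[\S8.1.4]{AAPS}. The purpose of this paper is to remove the sch\"on hypothesis.

Let $\T$ be a complex torus of dimension $n$, with character lattice $M$ and dual lattice $N$. A \emph{subvariety} $\X\subseteq\T$ is a non-empty reduced closed subscheme of pure dimension $d$. Fix a unimodular fan $\Sigma$ with support $X=\trop(\X)$. Let $\PP$ be its toric variety, with orbits $\T^\sigma$ and orbit closures $\PP^\sigma$, and let $\Xb$ be the closure of $\X$ in $\PP$. The open and closed strata $\X^\sigma=\Xb\cap\T^\sigma$ and $\Xb^\sigma=\Xb\cap\PP^\sigma$ carry their reduced structure. Their tropical counterparts are the support $X^\sigma$ of the star fan $\Sigma^\sigma$ and its canonical compactification $\tX^\sigma$. All coefficients are rational. We say \emph{multiplicities} for the tropical weights of $X$, and keep the word weight for Hodge theory.

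The Chow ring of $\Sigma$ is the diagonal part $\bigoplus_pH^{p,p}(\tX)$ of tropical cohomology \cite{AP-FY}. Extending the cycle class map by zero gives $\tau^*\colon H^\bullet(\tX)\to H^\bullet(\Xb)$. Following \cite{AAPS}, we call $\X$ \emph{cohomologically tropical} with respect to $\Sigma$ if $\tau^*\colon H^\bullet(\tX^\sigma)\to H^\bullet(\Xb^\sigma)$ is bijective for all $\sigma\in\Sigma$. It is \emph{sch\"on} if $\Xb$ is smooth and transverse to all orbits. It is \emph{wundersch\"on} if, in addition, each $\X^\sigma$ is connected and each $H^k(\X^\sigma)$ is pure of weight $2k$.

By \cite[Theorem 6.1]{AAPS}, a sch\"on $\X$ is cohomologically tropical precisely when $\X$ is wundersch\"on and $X$ is a tropical homology manifold, and then $X$ is K\"ahler. Neither of these two conditions is necessary once $\X$ is allowed to be non-sch\"on, see Section~\ref{sec:disc}. The general criterion uses the following groups.

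\begin{definition}
Let $j\colon\T\to\PP$ be the inclusion. The \emph{logarithmic cohomology} of $\X$ is $H^\bullet_{\log}(\X)=H^\bullet(\Xb,(Rj_*\Q)|_{\Xb})$.
\end{definition}

This is the cohomology of the Kato--Nakayama space of $\Xb$ \cite{KN99}. Restriction factors as $H^\bullet(\T)\to H^\bullet_{\log}(\X)\to H^\bullet(\X)$, and the second map is bijective when $\X$ is sch\"on.

\begin{theorem}\label{thm:log}
For any subvariety $\X\subseteq\T$, the following conditions are equivalent.
\begin{enumerate}
\item $\X$ is cohomologically tropical with respect to $\Sigma$.
\item $\X$ is cohomologically tropical with respect to every unimodular fan supported on $X$.
\item The map $H^\bullet(\T^\sigma)\to H^\bullet_{\log}(\X^\sigma)$ is surjective for every $\sigma\in\Sigma$.
\end{enumerate}
\end{theorem}

Restriction from the torus always induces injections $H^\bullet(X^\sigma)\to H^\bullet(\X^\sigma)$, see Lemma~\ref{lem:kernel}. Our main theorem is the following.

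\begin{theorem}\label{thm:main}
For any subvariety $\X\subseteq\T$ of dimension $d$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is a tropical homology manifold and $\X$ is cohomologically tropical.
\item For every $\sigma$, the fundamental class generates $H^{\BM}_\bullet(\X^\sigma)$ as a module over $H^\bullet(\T^\sigma)$.
\item $X$ is a tropical homology manifold and $H^\bullet(X^\sigma)\to H^\bullet(\X^\sigma)$ is bijective for every $\sigma$.
\item $X$ is a tropical homology manifold, every $H^k(\X^\sigma)$ is pure of weight $2k$, and $\dim H^d(\X)=\dim H^d(X)$.
\item $X$ is a tropical homology manifold, every $\Xb^\sigma$ is connected, and every $H^k_{\log}(\X^\sigma)$ is pure of weight $2k$.
\end{enumerate}
If they hold, then the cohomology of every open or closed stratum coincides with its intersection cohomology and satisfies Poincar\'e duality.
\end{theorem}

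For sch\"on varieties, the equivalence of (1) and (5) is that of \cite{AAPS}. Condition (2) involves neither Hodge theory nor an assumption on $X$. The K\"ahler property turns out to need no assumption on $\X$.

\begin{theorem}\label{thm:kahler}
If the tropicalization of a subvariety of $\T$ is a tropical homology manifold, then it is K\"ahler.
\end{theorem}

The criterion of \cite{AAPS} can also be sharpened in the sch\"on case, where the conditions on all strata reduce to a condition on one cohomology group of $\X$.

\begin{corollary}\label{cor:one}\leavevmode
\begin{enumerate}
\item Suppose that $\Xb$ is a local complete intersection and $X$ is a tropical homology manifold. Then $\X$ is cohomologically tropical if and only if $\dim H^d_c(\X)=\dim H^d(X)$.
\item A sch\"on $\X$ is cohomologically tropical if and only if $X$ is a tropical homology manifold with multiplicities one and $H^d(\X)$ is pure of weight $2d$.
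\end{enumerate}
\end{corollary}

The conditions of Theorem~\ref{thm:main} do not imply that $\X$ is sch\"on, since a Whitney umbrella satisfies them. That example has facets of multiplicity two. With multiplicities one, we obtain the sch\"on property as a conclusion in two cases.

\begin{theorem}\label{thm:schon}
Suppose that $d\le2$, or that $\Xb$ is a local complete intersection. If $X$ is a tropical homology manifold with multiplicities one, then $\X$ is cohomologically tropical if and only if it is wundersch\"on.
\end{theorem}

We do not know whether the first sentence of Theorem~\ref{thm:schon} can be omitted. In another direction, one may hope that it is enough to take $\sigma=0$ in Theorem~\ref{thm:log}(3) or in Theorem~\ref{thm:main}(2). This is false, even for sch\"on varieties.

\begin{theorem}\label{thm:counter}
There is a sch\"on surface $\X\subseteq(\C^*)^5$ which is not cohomologically tropical, although $H^\bullet(X)\to H^\bullet(\X)$ is an isomorphism.
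\end{theorem}

The proof in \cite{AAPS} compares two Deligne sequences, and requires smooth strata. We filter by torus orbits instead, as is classical for toric varieties (see \cite{Tot14}), and compare with the cubical complex of Amini and Piquerez \cite{AP-FY}. The missing duality comes from results of Gabber--Loeser \cite{GL96} and Liu--Maxim--Wang \cite{LMW18,LMW21} on perverse sheaves on tori. The use of vanishing on affine varieties in this subject goes back to \cite{Hac08}; see \cite{HSWW} for a recent version with Hodge modules.

\section{Preliminaries}

\subsection{Strata}
The variety $\Xb$ is compact and $\trop(\X^\sigma)=X^\sigma$, see \cite{Tev07} and \cite[Chapter 6]{MS15}. Write $|\sigma|=\dim\sigma$. Since $\PP^\sigma$ is locally cut out by $|\sigma|$ equations, $\X^\sigma$ has pure dimension $d_\sigma=d-|\sigma|$ and is dense in $\Xb^\sigma$. Hence everything proved for $(\X,\Sigma)$ applies to $(\X^\sigma,\Sigma^\sigma)$. The strata with $\sigma\ne0$ are called \emph{boundary strata}.

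The cycle $[\Xb]\cdot\PP^\sigma$ contains each component of $\Xb^\sigma$ with a positive coefficient. When $\sigma$ is a facet, its degree is the multiplicity of $\sigma$.

\subsection{Tropical cohomology}\label{sec:trop}
Let $M^\sigma$ be the character lattice of $\T^\sigma$. The group $F^k(\sigma)=H^k(X^\sigma)$ is the quotient of $H^k(\T^\sigma)=\bigwedge^kM^\sigma_\Q$ by the forms that vanish on the span of each cone of $\Sigma^\sigma$. Set
\[
C^{a,b}=\bigoplus_{|\sigma|=a}F^{b-a}(\sigma),
\]
with differential $C^{a,b}\to C^{a+1,b}$ given by contraction with primitive normal vectors. We use the following facts from \cite[Theorems 1.1, 1.7 and 1.8]{AP-FY}.
\begin{itemize}
\item We have $H^a(C^{\bullet,b})\cong H^{b,a}(\tX)$. For $a=b$ this is the Chow group $A^a(\Sigma)$, in its usual presentation by the classes $[\PP^\sigma]$.
\item $X$ is a tropical homology manifold if and only if, for all $\sigma$, we have $H^{p,q}(\tX^\sigma)=0$ for $p\neq q$ and $A^\bullet(\Sigma^\sigma)$ satisfies Poincar\'e duality.
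\end{itemize}
In the latter case $A^{d_\sigma}(\Sigma^\sigma)\cong\Q$. So balanced multiplicities on $X^\sigma$ are unique up to a scalar, and $\trop(\X^\sigma)$ is again a tropical homology manifold. We put $A^{k/2}=0$ for odd $k$.

\subsection{Intersection cohomology}\label{sec:IH}
We use the formalism of mixed Hodge modules \cite{Sai90}. Let $\I$ be the intersection complex of $\Xb$ and $\D$ its dualizing complex, both shifted and twisted so as to equal $\Q$ on the smooth locus. Cap product with $[\Xb]$ factors as
\[
\Q_{\Xb}\longrightarrow\I\longrightarrow\D .
\]
Let $\K$ be the fiber of the first map and $\cC$ the cone of the second. The complex $\Q_{\Xb}[d]$ lies in ${}^pD^{\le0}$, and $\I[d]$ is a quotient of its perverse cohomology in degree zero. Therefore $\K[d]\in{}^pD^{\le0}$, and its Verdier dual $\cC[d]$ lies in ${}^pD^{\ge0}$.

Artin vanishing \cite[4.1.1]{BBD} says that an object of ${}^pD^{\le0}$ on an affine variety has no cohomology in positive degrees. Thus $\IH^k(U)=0$ for $k>d$ and $U\subseteq\Xb$ affine open, and $H^d(\X)\to\IH^d(\X)$ is surjective.

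The kernel of $H^k(\X)\to\IH^k(\X)$ has weights less than $2k$. Indeed, by the decomposition theorem it dies on a resolution $\X_0$. Complete $\X_0$ to a smooth proper hypercover $\X_\bullet$. The kernel is then filtered by subquotients of the groups $H^{k-i}(\X_i)$ with $i\ge1$, which have weights at most $2k-2$ \cite{Del}.

\subsection{Perverse sheaves on tori}
Call a bounded constructible complex $\E$ on $\T$ \emph{acyclic} if $H^\bullet(\T,\E)=0$. We need two results.
\begin{itemize}
\item A perverse sheaf $P$ with $H^0(\T,P)=0$ is acyclic \cite[Theorem 1.2(i)]{LMW18}.
\item A simple perverse sheaf with complex coefficients and Euler characteristic zero has the form $L\otimes\pi^*P'[r]$. Here $\pi$ is the quotient by a subtorus of dimension $r>0$, the sheaf $P'$ is perverse, and $L$ is a local system of rank one. See \cite[Theorem 5.5]{LMW21}, after \cite{GL96}.
\end{itemize}

\begin{lemma}\label{lem:torus}\leavevmode
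\begin{enumerate}
\item If $\E\in{}^pD^{\ge0}$ and $H^k(\T,\E)=0$ for all $k\ge0$, then $\E$ is acyclic.
\item The Verdier dual of an acyclic complex is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some ${}^pH^k\E$ is not acyclic, and take $k$ maximal. By Artin vanishing and the first result above, $H^k(\T,\E)=H^0(\T,{}^pH^k\E)\ne0$. This proves (1), and reduces (2) to perverse sheaves.

Extend the coefficients to $\C$. A quotient of an acyclic perverse sheaf has $H^0=0$, so it is acyclic, and then so is the kernel. We may thus assume that $P$ is simple, and write $P=L\otimes\pi^*P'[r]$. If $L$ is non-trivial on $\ker\pi$, the dual of $P$ is acyclic by the K\"unneth formula. Otherwise we absorb $L$ into $P'$. Then $P'$ is acyclic, and we conclude by induction on $\dim\T$.
\end{proof}

\section{The residue spectral sequences}

We compare the complex $C^{\bullet,\bullet}$ with three cohomology theories at once. Let $S\subseteq\Sigma$ be such that $\bigcup_{\sigma\in S}\T^\sigma$ is locally closed in $\PP$, with inclusion $i_S$, and put $\Gamma_S=Ri_{S*}i_S^!$. Define
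\[
H^m_S(\E)=H^m(\PP,\Gamma_S\E)\quad\text{for a complex $\E$ on $\PP$},\qquad
H^m_S(\log)=H^m(\Xb,(\Gamma_S\Q_\PP)|_{\Xb}).
\]
Since $\Gamma_S\I$ is supported on $\Xb$, we have maps
\[
H_S^m(\Q_\PP)\to H_S^m(\log)\to H_S^m(\I)\to H_S^m(\D).
\]
For $S=\Sigma$, the last three groups are $H^m(\Xb)$, $\IH^m(\Xb)$ and $H_{2d-m}(\Xb)(-d)$.

Let $*$ stand for one of the four symbols, and set $G_*^k(\sigma)=H_{\{\sigma\}}^{k+2|\sigma|}(*)(|\sigma|)$. Filtering $S$ by the dimension of cones gives compatible spectral sequences of mixed Hodge structures
\[
E_1^{a,b}(*)=\bigoplus_{\sigma\in S,\ |\sigma|=a}G_*^{b-a}(\sigma)(-a)\ \Longrightarrow\ H_S^{a+b}(*).
\]
For $\Q_\PP$, the Thom isomorphism gives $G^k(\sigma)=H^k(\T^\sigma)$, and $d_1$ is the residue, that is, contraction with normal vectors. In the other cases,
\[
G^k_{\log}(\sigma)=H^k_{\log}(\X^\sigma),\qquad
G^k_\I(0)=\IH^k(\X),\qquad
G^k_\D(\sigma)=H^{\BM}_{2d_\sigma-k}(\X^\sigma)(-d_\sigma).
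\]
The map $H^k(\T^\sigma)\to G^k_\D(\sigma)$ is cap product with $[\Xb]\cdot\T^\sigma$ \cite[\S19.2]{Ful}. From now on, $*$ is one of $\log$, $\I$, $\D$.

\begin{lemma}\label{lem:kernel}
The map $H^k(\T^\sigma)\to G^k_*(\sigma)$ induces an injection $F^k(\sigma)\to G^k_*(\sigma)$. The same holds with target $H^k(\X^\sigma)$. Moreover, $H^k_{\log}(\X^\sigma)$ has weights at most $2k$.
\end{lemma}

\begin{proof}
The sheaves $R^lj_*\Q=\bigoplus_{|\tau|=l}\Q_{\PP^\tau}(-l)$ are, up to shift, the weight graded pieces of $Rj_*\Q[n]$. We get a spectral sequence of mixed Hodge structures
\[
\bigoplus_{|\tau|=l}H^i(\Xb^\tau)(-l)\Longrightarrow H^{i+l}_{\log}(\X).
\]
As $\Xb^\tau$ is compact, the left side has weights at most $i+2l$. So $H^k_{\log}(\X)$ has weights at most $2k$, and its graded piece of weight $2k$ injects into $\bigoplus_{|\tau|=k}H^0(\Xb^\tau)(-k)$. The image there of $\alpha\in\bigwedge^kM_\Q$ is the list of its values on the $k$-dimensional cones. Since $H^k(\T)$ is pure of weight $2k$, the map to $H^k_{\log}(\X)$ factors through $F^k(0)$. The same applies to each stratum.

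The maps to the other targets pass through $H^k_{\log}(\X^\sigma)$. If $\alpha$ dies in any of the targets, then it vanishes in the cohomology of the smooth locus $U$ of $\X^\sigma$. Choose a compactification of $U$ with simple normal crossing boundary. The orders of characters along a boundary component $D_i$ define a vector $v_i$ in the lattice dual to $M^\sigma$. If $D_1,\dots,D_k$ meet, a small real torus in $U$ around their intersection has class $v_1\wedge\dots\wedge v_k$, so $\alpha$ vanishes on this multivector.

Hence $\alpha$ vanishes on the span of each cone generated by the vectors of components with a common point. These finitely many cones cover $X^\sigma$, as in the geometric tropicalization of \cite{HKT09}, because each rational point of $X^\sigma$ is the valuation of a Puiseux series point of $U$ \cite[Theorem 3.2.3]{MS15}. Thus $\alpha=0$ in $F^k(\sigma)$.
\end{proof}

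Let $C_S$ be the part of $C$ indexed by $S$. By the lemma, it is a subcomplex of $E_1(*)$, and $C_S^{a,b}$ is pure of weight $2b$. We say that $\sigma$ is \emph{$*$-good} if $F^\bullet(\sigma)=G^\bullet_*(\sigma)$.

Condition (3) of Theorem~\ref{thm:log} says that all cones are $\log$-good. Condition (2) of Theorem~\ref{thm:main} says that all cones are $\D$-good: either property forces $\X^\sigma$ to be irreducible, and then $[\Xb]\cdot\T^\sigma$ is a positive multiple of $[\X^\sigma]$.

\begin{lemma}\label{lem:degen}\leavevmode
\begin{enumerate}
\item Every cocycle of $C_S$ is a permanent cycle of $E(*)$.
\item If all cones of $S$ are $*$-good, then $H_S^\bullet(\log)\to H_S^\bullet(*)$ is surjective.
\item If all cones of $\Sigma$ are $*$-good and each $H^m_\Sigma(*)$ has weights at most $m$, then $H^{p,q}(\tX)=0$ for $p\ne q$, and $A^{m/2}(\Sigma)\to H^m_\Sigma(*)$ is bijective.
\end{enumerate}
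\end{lemma}

\begin{proof}
It suffices to prove (1) for $\log$. The cocycles in $C_S^{a,b}$ form a pure structure of weight $2b$. For $r\ge2$, the target $E_r^{a+r,b-r+1}(\log)$ of $d_r$ has weights at most $2(b-r+1)<2b$, by Lemma~\ref{lem:kernel}. So $d_r$ kills them.

If all cones of $S$ are $*$-good, then $E_1(*)=C_S$. By (1), the sequence degenerates at $E_2$ and $E_\infty(\log)\to E_\infty(*)$ is surjective, which gives (2). For $S=\Sigma$ we get $\Gr^W_{2b}H_\Sigma^{a+b}(*)=H^{b,a}(\tX)$, and there are no other graded pieces. This group vanishes for $b<a$ because $C^{a,b}=0$, and for $b>a$ under the hypothesis of (3).
\end{proof}

The next lemma is the inductive step in all that follows.

\begin{lemma}\label{lem:defect}
Suppose that all non-zero cones are $*$-good, that $H^{p,q}(\tX)=0$ for $p\ne q$, and that $A^\bullet(\Sigma)\to H^{2\bullet}_\Sigma(*)$ is injective. Then restriction induces isomorphisms of mixed Hodge structures
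\[
H^k_\Sigma(*)/A^{k/2}(\Sigma)\ \cong\ G_*^k(0)/F^k(0).
\]
The last two hypotheses hold whenever $X$ is a tropical homology manifold.
\end{lemma}

\begin{proof}
Let $Q^k$ be the right side. The quotient of $E_1^{\bullet,b}$ by $C^{\bullet,b}$ is $Q^b$, placed in degree zero. Hence $E_2^{a,b}=H^{b,a}(\tX)$ for $a\ge2$, and we have an exact sequence
\[
0\to H^{b,0}(\tX)\to E_2^{0,b}\to Q^b\to H^{b,1}(\tX)\to E_2^{1,b}\to0 .
\]
For $a\ge1$, the only non-zero terms of $E_2$ are therefore the $E_2^{a,a}$. No differential leaves them, and the cycle class map factors as
\[
A^a(\Sigma)\twoheadrightarrow E_2^{a,a}\twoheadrightarrow E_\infty^{a,a}\subseteq H^{2a}_\Sigma(*).
\]
By injectivity, both surjections are bijective. So all the maps $Q^b\to H^{b,1}(\tX)$ vanish, and the sequence degenerates at $E_2$. For $k>0$ we obtain $H^k_\Sigma(*)/A^{k/2}(\Sigma)=E_2^{0,k}=Q^k$. For $k=0$ we have $H^0_\Sigma(*)=G^0_*(0)$, and the claim is clear.

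For the last assertion, use Section~\ref{sec:trop}. The image of $u\in A^\bullet(\Sigma)$ in $H_\bullet(\Xb)$ pairs with the class of $v$ to give $\deg(uv)$. Poincar\'e duality for $A^\bullet(\Sigma)$ thus gives injectivity for $\D$, and hence for $\I$ and $\log$.
\end{proof}

\section{The logarithmic criterion and independence of the fan}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Conditions (1) and (3) pass to strata. If (3) holds, then Lemma~\ref{lem:degen}(3) applies with $*=\log$, since $\Xb$ is compact. So $\tau^*$ is bijective for $\X$, and likewise for each stratum.

Conversely, assume (1). By induction on $d$, all non-zero cones are $\log$-good. Lemma~\ref{lem:defect} applies and its left side is zero, so the zero cone is $\log$-good too.

It remains to see that (3) is independent of the fan. Two fans with the same support have a common unimodular refinement, so let $\Sigma'$ be a unimodular refinement of $\Sigma$, with proper morphism $\pi\colon\PP'\to\PP$. For $\sigma'\in\Sigma'$, let $\sigma$ be the smallest cone of $\Sigma$ containing it, and put $r=|\sigma|-|\sigma'|$. Then $\T^{\sigma'}\cong\T^\sigma\times(\C^*)^r$, and
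\[
\pi^{-1}(\Xb)\cap\T^{\sigma'}\cong\X^\sigma\times(\C^*)^r
\]
has dimension $d-|\sigma'|$. Since $\PP$ is smooth, every component of $\pi^{-1}(\Xb)$ has dimension at least $d$. Hence $\pi^{-1}(\Xb)$ is the closure of $\X$ in $\PP'$.

By proper base change, logarithmic cohomology does not depend on the fan. Computing with a product fan, we get
\[
H^\bullet_{\log}(\X^{\sigma'})=H^\bullet_{\log}(\X^\sigma)\otimes H^\bullet((\C^*)^r).
\]
So $\sigma'$ is $\log$-good if and only if $\sigma$ is. Every $\sigma\in\Sigma$ arises from some $\sigma'$, and the theorem follows.
\end{proof}

\section{Poincar\'e duality on singular strata}

We show that generation by characters forces Poincar\'e duality, first on $\X$ and then along the boundary.

\begin{proposition}\label{prop:open}
If one of the graded maps $H^\bullet(\X)\to\IH^\bullet(\X)\to H^{\BM}_{2d-\bullet}(\X)$ is bijective, then so is the other. Both are bijective if $F^k(0)=G^k_\D(0)$ for all $k\ge d$.
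\end{proposition}

\begin{proof}
The first statement is Lemma~\ref{lem:torus}(2), applied to the restrictions of $\K$ and $\cC$ to $\T$. Under the last hypothesis, for $k\ge d$, the map $\IH^k(\X)\to G_\D^k(0)$ is surjective and $\IH^{k+1}(\X)=0$. So $H^k(\T,\cC)=0$ for $k\ge d$, and $\cC|_\T$ is acyclic by Lemma~\ref{lem:torus}(1).
\end{proof}

\begin{proposition}\label{prop:boundary}
Suppose that $F^d(0)=\IH^d(\X)$ and that all non-zero cones are $\D$-good. Then $H^\bullet_{\{\sigma\}}(\cC)=0$ for all $\sigma\ne0$. In particular, all non-zero cones are $\I$-good.
\end{proposition}

\begin{proof}
We use induction on $|\sigma|$. Let $S^+$ be the set of faces of $\sigma$, and let $S=S^+\setminus\{0\}$. By induction, $H^m_{\{\sigma\}}(\cC)=H^m_S(\cC)$. The complex $i_{\{\sigma\}}^!\cC[d]$ on the torus $\T^\sigma$ lies in ${}^pD^{\ge0}$. By Lemma~\ref{lem:torus}(1), it suffices to show that $H_S^m(\cC)=0$ for $m\ge d$.

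By Lemma~\ref{lem:degen}(2), the map $H_S^\bullet(\I)\to H_S^\bullet(\D)$ is surjective. Hence
\[
H^m_S(\cC)=\ker\bigl(H_S^{m+1}(\I)\to H_S^{m+1}(\D)\bigr).
\]
Consider the exact sequence
\[
H^m_{S^+}(\I)\to\IH^m(\X)\xrightarrow{\ \partial\ }H_S^{m+1}(\I)\to H^{m+1}_{S^+}(\I).
\]
The orbits indexed by $S^+$ form an affine open subset of $\PP$, so the last term vanishes for $m\ge d$. For $m>d$ the second term vanishes too, and we are done.

For $m=d$, an element of the kernel has the form $\partial\alpha$ with $\alpha\in F^d(0)$. Its image in $E_1^{1,d}(\D)$ is $d_1\alpha$, which is thus zero. By Lemma~\ref{lem:kernel}, $\alpha$ is a cocycle of $C_{S^+}$. By Lemma~\ref{lem:degen}(1), it lifts to $H^d_{S^+}(\I)$. Therefore $\partial\alpha=0$.
\end{proof}

The first hypothesis of Proposition~\ref{prop:boundary} is inherited by all strata.

\begin{lemma}\label{lem:top}
If $H^d(\T)\to\IH^d(\X)$ is surjective, then $H^{d_\sigma}(\T^\sigma)\to\IH^{d_\sigma}(\X^\sigma)$ is surjective for every $\sigma$.
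\end{lemma}

\begin{proof}
It suffices to treat a ray $\rho$. We omit Tate twists. The inclusion $j$ of $\T$ into the affine variety $\T\cup\T^\rho$ is an affine morphism. So $P=i_{\{\rho\}}^!\I[d+1]$ is a perverse sheaf supported on $\X^\rho$, namely the cokernel of $\I[d]\hookrightarrow Rj_*j^*\I[d]$. By Artin vanishing, the residue $\IH^d(\X)\to H^0(\T^\rho,P)$ is surjective. Hence the natural map $\Q_{\T^\rho}[d-1]\to P$ is surjective on $H^0$.

This map factors through $P_0={}^pH^0(\Q_{\X^\rho}[d-1])$. Let $P'$ be the image of $P_0$ in $P$. Then $H^0(\T^\rho,P/P')=0$, so $P/P'$ is acyclic. It follows that $H^{d-1}(\T^\rho)$ surjects onto $H^0(\T^\rho,P')=H^0(\T^\rho,P)$.

The map $P_0\to P$ is injective on a dense open subset of $\X^\rho$, because the coefficients of $[\Xb]\cdot\T^\rho$ are positive. Its kernel therefore maps to zero in the intersection complex of $\X^\rho$, which is consequently a quotient of $P'$. By Artin vanishing, $H^0(\T^\rho,P')\to\IH^{d-1}(\X^\rho)$ is surjective.
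\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1), (2), (3) and (5) pass to strata. The inductions below are on $d$. For $d=0$ there are no boundary strata, and the same arguments apply.

\smallskip
(1)$\Rightarrow$(2). By induction, all non-zero cones are $\D$-good. The injection $A^\bullet(\Sigma)\to H_\Sigma^\bullet(\D)$ is bijective, since both sides have the dimension of $H^\bullet(\Xb)$. By Lemma~\ref{lem:defect}, the zero cone is $\D$-good.

\smallskip
(2)$\Rightarrow$(1) and (3). Proposition~\ref{prop:open} gives
\[
F^\bullet(0)=H^\bullet(\X)=\IH^\bullet(\X)=H^{\BM}_{2d-\bullet}(\X).
\]
So Proposition~\ref{prop:boundary} applies, and $H^\bullet_{\{\sigma\}}(\cC)=0$ for all $\sigma$, including $0$. Hence $H^\bullet(\Xb,\cC)=0$. By duality on the compact space $\Xb$, also $H^\bullet(\Xb,\K)=0$. This means that
\[
H^m(\Xb)=\IH^m(\Xb)=H^m_\Sigma(\D).
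\]
In particular $H^m_\Sigma(\D)$ has weights at most $m$. By Lemma~\ref{lem:degen}(3), $\tau^*$ is bijective, and so $A^\bullet(\Sigma)$ satisfies Poincar\'e duality. Applying this to every stratum proves (1), (3) and the last assertion of the theorem.

\smallskip
(3)$\Rightarrow$(4). This holds because $H^k(\T^\sigma)$ is pure of weight $2k$.

\smallskip
(4)$\Rightarrow$(2). By Section~\ref{sec:IH}, condition (4) implies the following one.
\begin{itemize}
\item[(4$'$)] $X$ is a tropical homology manifold, $F^d(0)=\IH^d(\X)$, and the map $H^\bullet(\X^\sigma)\to\IH^\bullet(\X^\sigma)$ is injective for every $\sigma$.
\end{itemize}
We show that (4$'$) implies (2). By Lemma~\ref{lem:top}, condition (4$'$) passes to strata. By induction, all non-zero cones are $\D$-good, hence $\I$-good by Proposition~\ref{prop:boundary}. Lemma~\ref{lem:defect} gives
\[
\IH^k(\Xb)/A^{k/2}(\Sigma)\cong\IH^k(\X)/F^k(0).
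\]
The right side vanishes for $k\ge d$. The dimension of the left side is invariant under $k\mapsto2d-k$, by Poincar\'e duality for $\IH^\bullet(\Xb)$ and for $A^\bullet(\Sigma)$. So both sides vanish for all $k$. The injective map $H^\bullet(\X)\to\IH^\bullet(\X)=F^\bullet(0)$ is then bijective, and the zero cone is $\D$-good by Proposition~\ref{prop:open}.

\smallskip
(1)$\Leftrightarrow$(5). Theorem~\ref{thm:log} shows that (1) implies (5). Assume (5). By induction and Theorem~\ref{thm:log}, all non-zero cones are $\log$-good, so that
\begin{equation}\label{eq:defect}
H^k(\Xb)/A^{k/2}(\Sigma)\cong H^k_{\log}(\X)/F^k(0).
\end{equation}
The left side has weights at most $k$, and the right side is pure of weight $2k$. Both therefore vanish for $k>0$. They vanish for $k=0$ since $\Xb$ is connected. We conclude by Theorem~\ref{thm:log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
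Take $\Sigma$ quasi-projective. We must prove the hard Lefschetz theorem and the Hodge--Riemann relations for each $A^\bullet(\Sigma^\sigma)$. Since $X^\sigma$ satisfies the same hypotheses, we may assume $\sigma=0$.

Let $L\in A^1(\Sigma)$ come from a strictly convex function. On each $\PP^\tau$, it is represented by a positive combination of all the boundary divisors. Each compact subvariety of positive dimension that meets $\T^\tau$ and lies in $\PP^\tau$ also meets this boundary. By the Nakai--Moishezon criterion, $L$ is ample on $\Xb$.

The map $A^\bullet(\Sigma)\to\IH^{2\bullet}(\Xb)$ is injective by Lemma~\ref{lem:defect}. It commutes with $L$, preserves the pairings, and sends $A^k(\Sigma)$ to classes of type $(k,k)$. Hard Lefschetz and the Hodge--Riemann relations hold for the intersection cohomology of a projective variety \cite{Sai90,dCM05}. So $L^{d-2k}\colon A^k(\Sigma)\to A^{d-k}(\Sigma)$ is injective, and hence bijective, as the dimensions agree. Primitive classes map to primitive classes, which gives the Hodge--Riemann relations.
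\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
(1) The equality means that $F^d(0)=G^d_\D(0)$, so it is necessary by Theorem~\ref{thm:main}. Assume that it holds. Every closed stratum is the support of a local complete intersection. Its shifted constant sheaf and the dual of that sheaf are therefore perverse \cite[Theorem 5.1.20]{Dim04}. By Artin vanishing, $G^k_\D(\sigma)=0$ for $k>d_\sigma$, and the residue $G_\D^{d_\tau}(\tau)\to G_\D^{d_\sigma}(\sigma)$ is surjective when $\tau$ is a face of codimension one of $\sigma$. Hence $F^k(\sigma)=G^k_\D(\sigma)$ for all $\sigma$ and all $k\ge d_\sigma$.

For a facet $\sigma$, this says that $\X^\sigma$ is one point. For any $\sigma$, it shows that $\IH^k(\X^\sigma)\to G^k_\D(\sigma)$ is surjective for $k\ge d_\sigma$, because the cycle $[\Xb]\cdot\T^\sigma$ comes from $\IH^0(\X^\sigma)$. This surjectivity is all that the proof of Proposition~\ref{prop:open} uses. So $H^\bullet(\X^\sigma)=\IH^\bullet(\X^\sigma)=G^\bullet_\D(\sigma)$ for every $\sigma$, and condition (4$'$) holds.

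(2) If $\X$ is sch\"on and cohomologically tropical, then $X$ is a tropical homology manifold by Poincar\'e duality on the closed strata. The zero-dimensional strata are single transverse points, and Theorem~\ref{thm:main} gives purity.

For the converse, the case $d=0$ is clear. Let $d>0$. The residues $H^d(\X)\to H^{d-1}(\X^\rho)(-1)$ are surjective, so the hypotheses pass to strata. By induction, \eqref{eq:defect} holds, with $H^\bullet_{\log}(\X)=H^\bullet(\X)$. Comparing weights for $k=d$ gives $F^d(0)=H^d(\X)$, and (1) applies.
\end{proof}

\section{Recovering the sch\"on property}\label{sec:schon}

We prove Theorem~\ref{thm:schon} by studying the zeros of a pencil of logarithmic one-forms. The complexes below are those of Green and Lazarsfeld \cite{GrL87}, and the variety of critical points is the one used in \cite{Huh13}. The comparison of two pairings is inspired by the relation between Hessians and the contravariant form of a hyperplane arrangement \cite{Var06}.

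\begin{proof}[Proof of Theorem~\ref{thm:schon}]
A wundersch\"on $\X$ satisfies condition (5) of Theorem~\ref{thm:main}. Conversely, assume the conditions of that theorem. The strata are irreducible and have pure cohomology, so we only need to show that $\X$ is sch\"on. We use induction on $d$, the case $d=0$ being clear.

\smallskip
\emph{Step 1: the singularities are isolated.}
Write $[\Xb]\cdot\PP^\sigma=m_\sigma[\Xb^\sigma]$. The multiplicity of a facet containing $\sigma$ is $m_\sigma$ times its multiplicity in $\trop(\X^\sigma)$. So $m_\sigma=1$, and $\trop(\X^\sigma)$ has multiplicities one. If $\Xb$ is a local complete intersection, then the scheme $\Xb\cap\PP^\sigma$ is a generically reduced local complete intersection, hence equal to $\Xb^\sigma$. Thus the hypotheses pass to boundary strata, which are smooth by induction.

Let $y\in\X^\sigma$ with $\sigma\ne0$. Take the $|\sigma|$ toric equations of $\PP^\sigma$ near $y$, together with $d_\sigma$ functions that restrict to coordinates on $\X^\sigma$. They define a finite map of germs $(\Xb,y)\to(\C^d,0)$ of degree $m_\sigma=1$, which is an isomorphism. So $\Xb$ is smooth and transverse to the orbits along the boundary. Its singular locus is compact and lies in $\T$, hence is finite.

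The complexes $\K$ and $\cC$ have finite support and no cohomology, so they vanish. The link of each singular point is therefore a rational homology sphere of dimension $2d-1$. In particular, it is connected.

\smallskip
\emph{Step 2: curves.}
If $d=1$, the normalization $Y\to\Xb$ is a homeomorphism, and $Y\cong\mathbb P^1$ since $H^1(\Xb)=0$. The boundary $D\subseteq Y$ has at least two points, so $\omega_Y(D)$ is globally generated. The map $M_\C\to H^1(\X,\C)=H^0(Y,\omega_Y(D))$ is surjective. Thus $Y\setminus D\to\T$ is an injective immersion, and $\X$ is smooth.

\smallskip
\emph{Step 3: the polar curve.}
Now let $d\ge2$, and suppose that $\X$ is singular. Choose a resolution $Y\to\Xb$ which is an isomorphism over the smooth locus and dominates the Nash blow-up, such that the reduced preimage $E$ of the singular points is a simple normal crossing divisor. Let $D$ be the boundary divisor, which is disjoint from $E$.

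The image $\mathcal Q$ of $M\otimes\mathcal O_Y\to\Omega^1_Y(\log D)$ is locally free of rank $d$, and equals $\Omega^1_Y(\log D)$ away from $E$. The map $\det\mathcal Q\to\omega_Y(D)$ vanishes along $E$, because $E$ is contracted and $d\ge2$.

Let $V\subseteq Y\times M_\C$ be the total space of the kernel of $M\otimes\mathcal O_Y\to\mathcal Q$. It is smooth and irreducible of dimension $n$, and the projection $\gamma\colon V\to M_\C$ is proper.

We claim that $\gamma$ is dominant. Otherwise, a general form $\theta$ in its image restricts to zero on some curve in $\X$. Taking residues at the punctures of that curve gives $\theta(v)=0$ for some non-zero $v\in N$. As $N$ is countable, one $v$ works for the whole image. Then $v$ is tangent to $\X$ at all smooth points, so $\X$ is invariant under a one-parameter subgroup. This is impossible, since its singular locus is finite and non-empty.

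It follows that $\gamma$ is finite outside a subset of codimension at least two in $M_\C$. Choose a general line $\theta_s=\theta_0+s\theta_1$. Its preimage $\Pi\subseteq Y\times\C$ is a smooth curve, finite over $\C$, with no component in $E\times\C$. It is the zero scheme of $\theta_s$, viewed as a section of $\mathcal Q$.

\smallskip
\emph{Step 4: the polar curve misses $E$.}
Suppose that $\Pi$ meets $E\times\{s_0\}$. On $Y\times\C$, consider the complexes
\[
\mathcal A=\textstyle\bigwedge^\bullet\mathcal Q\ \subseteq\ \mathcal B=\Omega_Y^\bullet(\log(D+E)),\qquad
\mathcal A'=\mathcal A(-E)\ \subseteq\ \mathcal B'=\mathcal B(-E),
\]
with differential $\theta_s\wedge$. They are exact outside $\Pi\cup(E\times\C)$. Over a small disc around $s_0$, this set is a disjoint union of two closed sets $Z$ and $Z'$, where $Z$ has fiber $E$ over $s_0$ and does not meet $D$. Each complex splits accordingly in the derived category.

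Take the summands supported on $Z$ and their $d$-th direct images on the disc. Denote the stalks at $s_0$ by $A$, $B$, $A'$, $B'$. These are finitely generated modules over the discrete valuation ring $R=\mathcal O_{\C,s_0}$. We make three observations.

(a) \emph{The map $A\to B$ is surjective.} The links are rational homology spheres and $d\ge2$, so $H^d(\X_{\mathrm{reg}})=H^d(\X)$. This group is spanned by $\bigwedge^dM$. Its Hodge graded pieces are the groups $H^q(Y,\mathcal B^p)$ with $p+q=d$ \cite{Del}. These therefore vanish for $q>0$, and $H^0(Y,\mathcal B^d)$ is spanned by $\bigwedge^dM$. Hence the $d$-th direct image of $\mathcal B$ is generated by global sections of $\mathcal A^d$, and the same holds for its summand $B$.

(b) \emph{The wedge product induces a perfect pairing on $B/\mathrm{torsion}$.} The groups $H^q(E,\Omega^p_Y(\log E)|_E)$ are the Hodge graded pieces of the cohomology of the links in degree $p+q$ \cite[\S1]{Ste83}. They vanish for $p+q\in\{d-1,d\}$, so $B'\to B$ is bijective. Near $Z$, the pairings $\mathcal B^p\otimes\mathcal B'^{\,d-p}\to\omega_Y$ are perfect. By relative Serre duality, $B\times B'\to R$ is perfect modulo torsion.

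(c) \emph{The wedge product induces a pairing on $A$ which is non-degenerate but not perfect.} The Koszul complex $\mathcal A$ is quasi-isomorphic to $\det\mathcal Q|_\Pi[-d]$. So $A$ is the free module of sections of $\det\mathcal Q$ on the germ of $\Pi$ along $E\times\{s_0\}$. By relative duality, $\operatorname{Hom}_R(A,R)$ is the module of sections of $\omega_Y$ on the same germ. The map $A\to\operatorname{Hom}_R(A,R)$ is induced by $\det\mathcal Q\to\omega_Y$, which is generically bijective on $\Pi$ and vanishes at the points over $E$.

The pairing in (b) pulls back to the pairing in (c). This is clear on $A\times A'$, and $A/A'$ is torsion. By non-degeneracy, $A\to B/\mathrm{torsion}$ is injective, and by (a) it is bijective. Now (b) contradicts (c).

\smallskip
\emph{Step 5: conclusion.}
The general section $\theta_1$ of $\mathcal Q$ has no zero on $E$, as $\dim E<d$. By Step 4, the sections $\theta_0$ and $\theta_1$ are then linearly independent near $E$. Let $x$ be a singular point. Primitives of the two forms define a map $h\colon(\X,x)\to(\C^2,0)$ which is a submersion away from $x$. In logarithmic coordinates, $h$ is a general linear map.

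If $d=2$, then $h$ is finite, and it is a connected unramified cover of a punctured ball. It has degree one, so $\X$ is smooth at $x$, a contradiction.

If $\X$ is locally defined by $n-d$ equations $f$, consider the Jacobian matrix of $(f,h)$, of size $(n-d+2)\times n$. By the codimension bound for determinantal loci, the set where its rank drops has codimension at most $d-1$ in $\X$ at each of its points. But $x$ is an isolated point of this set. This contradiction completes the proof.
\end{proof}

\section{Discussions}\label{sec:disc}

\subsection{Examples}

\subsubsection{A singular irreducible surface satisfying the main theorem}
Let $\X\subseteq(\C^*)^3$ be given by $(x-1)^2=z(y-1)^2$. Its Newton polytope is a tetrahedron. So $X$ is the image of the standard tropical plane under a rational linear isomorphism. It is a tropical homology manifold, with $\dim H^2(X)=3$.

The surface $\X'=\{x-1=w(y-1)\}$ is the complement of four general lines in $\mathbb P^2$. The finite map $\X'\to\X$ given by $z=w^2$ is bijective except over the line $x=y=1$, where it is the connected double cover of $\C^*$. Hence $H_c^\bullet(\X)=H^\bullet_c(\X')$, and $\dim H^2_c(\X)=3$. By Corollary~\ref{cor:one}, $\X$ is cohomologically tropical. It has two branches along a curve, so it is not even a rational homology manifold. Thus Theorem~\ref{thm:schon} needs multiplicities one.

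\subsubsection{A smooth cohomologically tropical surface whose tropicalization is not a homology manifold}
Let $\X$ be given by $z=(x-1)(y-1)$. The coarsest fan on $X$ is unimodular, with five rays and eight facets. We have $\Xb\cong\mathbb P^1\times\mathbb P^1$ and $A^\bullet(\Sigma)\cong H^{2\bullet}(\Xb)$. The complex $C^{\bullet,2}$ has terms of dimensions $3,10,8$, which gives $H^{2,1}(\tX)=0$.

Four of the closed curve strata are projective lines, with trivalent stars. The fifth is the union of two meeting lines, and its star is the union of two axes. So $\X$ is cohomologically tropical, and $X$ is not a tropical homology manifold. Here $\dim H^1(\X)=4>3$. Logarithmic cohomology therefore cannot be replaced by ordinary cohomology in Theorem~\ref{thm:log}.

\subsubsection{Connected pure strata are not enough}
The curve $y^2=x(x-1)^2$ in $(\C^*)^2$ is $\mathbb P^1$ minus four points. Its tropicalization is trivalent and each boundary stratum is one point. But $\Xb$ has a node, so $H^1(\Xb)\neq0$. The equality in Theorem~\ref{thm:main}(4) thus cannot be replaced by connectedness of the strata.

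\subsection{The cohomology of the open stratum does not suffice}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put
\[
g_0=0,\quad g_1=(1-t)^2(1+t),\quad g_2=(1-t)(1+t)^2,\quad g_3=\tfrac12(1-t)^2(1+t)^2 .
\]
Let $\X\subseteq\C^*\times\C$ be the complement of the four graphs $z=g_i(t)$, embedded in $(\C^*)^5$ by $t$ and $z_i=z-g_i(t)$. We have
\[
g_1-g_2=-2t(1-t^2),\quad g_1-g_3=\tfrac12(1-t)^3(1+t),\quad g_2-g_3=\tfrac12(1-t)(1+t)^3 .
\]
So the zeros of $g_i-g_j$ in $\C^*$ are $t=-1$ and $t=1$. Their orders $a_{ij}$ and $b_{ij}$ are as follows.
\[
\begin{array}{c|cccccc}
ij&01&02&03&12&13&23\\\hline
a_{ij}&1&2&2&1&1&3\\
b_{ij}&2&1&2&1&3&1
\end{array}
\]

\emph{The cohomology is generated by characters.}
The union of the graphs consists of four copies of $\C^*$, all glued at two points. Its Borel--Moore homology has dimension $4$ in degree two and $10$ in degree one. By the Gysin sequence, $H^1(\X)=M_\Q$ and $\dim H^2(\X)=10=\dim\bigwedge^2M_\Q$. It remains to show that $\bigwedge^2M_\Q\to H^2(\X)$ is injective. Suppose that
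\[
\sum_{i<j}c_{ij}\frac{dz_i}{z_i}\wedge\frac{dz_j}{z_j}+\sum_ic_i\frac{dz_i}{z_i}\wedge\frac{dt}t
\]
has class zero, and put $c_{ji}=-c_{ij}$. Taking the residue along the $i$-th graph, and then at $t=\mp1$, gives $\sum_{j\ne i}c_{ij}a_{ij}=\sum_{j\ne i}c_{ij}b_{ij}=0$. Hence $(c_{01},c_{02},c_{03})$ is a multiple of $(2,2,-3)$, while $(c_{10},c_{12},c_{13})$ and $(c_{20},c_{21},c_{23})$ are multiples of $(2,-1,-1)$. This yields $2c_{12}=c_{01}=c_{02}=-2c_{12}$. So all $c_{ij}$ vanish, and then all $c_i$ vanish.

\smallskip
\emph{The surface is sch\"on.}
It suffices to show that the initial degeneration $\ini_w\X$ is smooth for each rational $w=(w_t,w_0,\dots,w_3)\in X$ \cite[\S3]{HK12}. As $\ini_w\X$ has pure dimension two, it is enough to embed it locally in a smooth surface. We use the equations $z_i=z_k+(g_k-g_i)(t)$.

Suppose first that $w_t\ne0$, or that at most one $w_i$ is positive. Choose $k$ with $w_k$ maximal. For $i\ne k$, the term $z_i$ has minimal $w$-degree in the equation above. For $w_t=0$ this holds because $w_i\le0$. For $w_t\ne0$ it holds because the initial form would otherwise be a monomial. So $\ini_w\X$ lies in a graph over the coordinates $(t,z_k)$.

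Suppose now that $w_t=0$ and that two of the $w_i$ are positive. The equations show that $t=\pm1$ at each point of $\ini_w\X$, and then that all $w_i$ are positive. By symmetry we may work near a point with $t=-1$. Choose $k\in\{0,2,3\}$ with $w_k$ maximal. Since $a_{1k}=1$, the function $z_k-z_1$ is $1+t$ times a local unit depending on $t$. So $1+t$ vanishes on $\ini_w\X$ near our point. For the other two indices $i\in\{0,2,3\}$ we get
\[
z_i=z_k+u_i(t)(z_k-z_1)^{a_{ik}},\qquad u_i(-1)\ne0 .
\]
Again $z_i$ has minimal $w$-degree. This is clear if $w_1=w_k$. If $w_1\ne w_k$, the initial form would otherwise be a unit. So $\ini_w\X$ lies locally in a graph over $(z_1,z_k)$.

\smallskip
\emph{One stratum is disconnected.}
Take $w=(0,1,1,1,1)$. The arcs $(t,z)=(\pm1+\epsilon,\lambda\epsilon)$ with $\lambda$ general show that both values $t=\pm1$ occur on $\ini_w\X$. Hence $\ini_w\X$ is disconnected. It is the product of a stratum $\X^\sigma$ with a torus \cite[\S3]{HK12}. By Theorem~\ref{thm:log}, $\X$ is not cohomologically tropical.
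\end{proof}

By Corollary~\ref{cor:one}, the tropicalization of this surface is not a homology manifold. So that hypothesis cannot be dropped from the corollary.

\subsection{A remaining question}

\begin{question}
Suppose that $\X$ satisfies the conditions of Theorem~\ref{thm:main} and that $X$ has multiplicities one. Is $\X$ always sch\"on?
\end{question}

By Section~\ref{sec:schon}, a counterexample of minimal dimension would have dimension at least three. Its singularities would be isolated, not complete intersections, with rational homology spheres as links and with empty general polar curve.

\begin{thebibliography}{LMW21}
\bibitem[AAPS]{AAPS} E. Aksnes, O. Amini, M. Piquerez, K. Shaw, \emph{Cohomologically tropical varieties}, arXiv:2307.02945.
\bibitem[Aks25]{Aks25} E. Aksnes, \emph{Tropicalization of curve arrangement complements and arroids}, Math. Scand. 131 (2025).
\bibitem[AP]{AP-FY} O. Amini, M. Piquerez, \emph{Tropical Feichtner--Yuzvinsky and positivity criterion for fans}, arXiv:2405.05014.
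\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[dCM05]{dCM05} M. de Cataldo, L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).
\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971), 44 (1974).
\bibitem[Dim04]{Dim04} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.
\bibitem[Ful84]{Ful} W. Fulton, \emph{Intersection theory}, Springer, 1984.
\bibitem[GL96]{GL96} O. Gabber, F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).
\bibitem[GrL87]{GrL87} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).
\bibitem[Hac08]{Hac08} P. Hacking, \emph{The homology of tropical varieties}, Collect. Math. 59 (2008).
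\bibitem[HKT09]{HKT09} P. Hacking, S. Keel, J. Tevelev, \emph{Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces}, Invent. Math. 178 (2009).
\bibitem[HK12]{HK12} D. Helm, E. Katz, \emph{Monodromy filtrations and the topology of tropical varieties}, Canad. J. Math. 64 (2012).
\bibitem[HSWW]{HSWW} S. Hiatt, C. Simpson, B. Wang, C. Wu, \emph{Topology and Euler characteristics of tropical varieties}, arXiv:2606.10817.
\bibitem[Huh13]{Huh13} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013).
\bibitem[KN99]{KN99} K. Kato, C. Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\C$}, Kodai Math. J. 22 (1999).
\bibitem[LMW18]{LMW18} Y. Liu, L. Maxim, B. Wang, \emph{Mellin transformation, propagation, and abelian duality spaces}, Adv. Math. 335 (2018); arXiv:1709.02870.
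\bibitem[LMW21]{LMW21} Y. Liu, L. Maxim, B. Wang, \emph{Perverse sheaves on semi-abelian varieties}, Selecta Math. 27 (2021); arXiv:1804.05014.
\bibitem[MS15]{MS15} D. Maclagan, B. Sturmfels, \emph{Introduction to tropical geometry}, Amer. Math. Soc., 2015.
\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[Sch21]{Sch21} N. Schock, \emph{Quasilinear tropical compactifications}, arXiv:2112.02062.
\bibitem[Ste83]{Ste83} J. Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. 40, Part 2 (1983).
\bibitem[Tev07]{Tev07} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007).
\bibitem[Tot14]{Tot14} B. Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma 2 (2014).
\bibitem[Var06]{Var06} A. Varchenko, \emph{Bethe ansatz for arrangements of hyperplanes and the Gaudin model}, Mosc. Math. J. 6 (2006).
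\bibitem[Zha13]{Zha13} I. Zharkov, \emph{The Orlik--Solomon algebra and the Bergman fan of a matroid}, J. G\"okova Geom. Topol. 7 (2013).
\end{thebibliography}

\end{document}
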